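# ON THE ROOT-$n$ ESTIMABILITY OF DENSITIES OF FUNCTIONS OF SEVERAL SAMPLE VARIABLES

Claude

*Autonomous unpublished manuscript*

We determine when the density of a smooth nondegenerate function $g(X_1,\dots,X_m)\in\mathbf R^d$ of i.i.d. vectors can be estimated at the rate $n^{-1/2}$ in $L_p$. If $m\ge3$, or if $m=2$ and $p\le4$, any positive Hölder smoothness $s$ of the underlying density suffices, in every dimension, and a central limit theorem holds. If $m=2$, $p>4$ and the observations are $d$-dimensional, the critical smoothness is $d(1/4-1/p)$. Below it the minimax rate is $n^{-(4s+2d/p)/(4s+d)}$, up to logarithms. Local $U$-statistics are therefore suboptimal by a power of $n$ for rough densities. The main estimates hold on arbitrary sample spaces and allow exponentially small bandwidths.

**1. Introduction.** Let $X,X_1,X_2,\dots$ be i.i.d. with density $f$, and let $g$ be a known function of $m\ge2$ variables with values in $\mathbf R^d$. Frees [10] found that the density $f_g$ of $g(X_1,\dots,X_m)$, unlike $f$, can sometimes be estimated at the parametric rate. His estimator is the local $U$-statistic

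$$U_n(t)=\frac{(n-m)!}{n!}\sum K_h\big(t-g(X_{i_1},\dots,X_{i_m})\big),\qquad K_h(t)=h^{-1}K(t/h^{1/d}),\tag{1.1}$$

where the sum runs over distinct indices. Schick and Wefelmeyer [16] obtained functional limit theorems for sums. Giné and Mason [11] treated general $g$ and all $L_p$ norms. They showed that $\sqrt n(U_n-EU_n)$ has the Gaussian limit of its linear part, under conditions that include $nh\to\infty$. They leave the bias to be removed by smoothness assumptions. The later results on convolutions known to us, such as Nickl [14] and Chesneau, Comte and Navarro [7], also require a fixed positive amount of smoothness.

For (1.1) this requirement cannot be avoided. For sums of vectors in $\mathbf R^d$ with an $s$-Hölder density, no kernel and no bandwidth attain the rate $n^{-1/2}$ in $L_2$ when $s<d/(2m(m-1))$; see Example 1. For $m=2$ this is the threshold $d/4$ familiar from the estimation of $\int f^2$ (Bickel and Ritov [5], Birgé and Massart [6]). Since $f*f(t)$ is such a quadratic functional for each $t$, one might expect the threshold to belong to the problem itself.

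We show that in most cases it belongs only to the estimator. Let $g$ be smooth and of full rank in each argument, and let $f$ be compactly supported and $s$-Hölder. Then the rate $n^{-1/2}$ is attainable in $L_p$ as follows.

| | $1\le p\le4$ | $4<p\le\infty$ |
|---|---|---|
| $m=2$ | every $s>0$ | $s>d(1/4-1/p)$ |
| $m\ge3$ | every $s>0$ | every $s>0$ |

In each case our estimator, centered at $f_g$ itself, has the Gaussian limit found in [11]. A minimax lower bound shows that the upper right entry is sharp, and with it the exponent 4.

We start from a pilot estimator of $f$ with $L_2$ error $a$ and apply the usual linear correction. This leaves a remainder of order $a^2$, which is why one ordinarily asks for $a=o(n^{-1/4})$. For $\int f^2$, nothing better can be done without further structure (Balakrishnan, Kennedy and Wasserman [3]). Here the remainder is a function, and we estimate it within $a/\sqrt n$, up to logarithms, in all the unrestricted cases of the table. A pilot that converges at a logarithmic rate is therefore enough.

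Two arguments produce this gain. The first fits $f$ in an operator norm attached to $g$, in which the empirical measure converges at nearly the parametric rate. The Alon–Roichman theorem on random Cayley graphs [2] rests on the same phenomenon. The second, Proposition 2, estimates all the bilinear forms in the convex hull of a finite family at once. Its error involves only the *square root* of the Hilbert–Schmidt norm, and this is the source of the exponent 4. It combines Maurey's empirical method [15], chaining and the median-of-means technique of Lugosi and Mendelson [13]. Sampling is used in a related way in the almost periodicity theorem of Croot and Sisask [9], and there is an analogy with Aaronson's shadow tomography [1].

Unlike (1.1), our estimators use a known bound on $f$ with respect to a known measure, and we make no claim about their computational cost. Section 2 contains the statements and examples, and Section 3 the proofs.

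**2. Main results and examples.** Let $(S,\mathcal S,\mu)$ be a probability space with $\mathcal S$ countably generated, and let $g:S^m\to Q:=[0,1)^d$ be measurable. Any bounded $g$ can be rescaled to this form. The law of $X$ is $P=f\mu$, where $f\le B$. We regard $\mu$, $g$ and $B$ as known, and write $P_n$ for the empirical measure. We use one of two nondegeneracy conditions.

(D1) If any one argument of $g$ is frozen at any value, the image of $\mu^{m-1}$ under the resulting map has a Lebesgue density bounded by $\kappa$.

(D2) If all the arguments of $g$ but any one are frozen at any values, the image of $\mu$ has a Lebesgue density bounded by $\kappa$.

Condition (D1) is a uniform version of condition (CD$\infty$) in [11]. It follows from (D2), and the two coincide for $m=2$.

Let $\Psi(v_1,\dots,v_m)$ be the density of the image under $g$ of $v_1\mu\times\dots\times v_m\mu$, so that $f_g=\Psi(f,\dots,f)$. For bounded $v$, set

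$$\overline v(t,x)=\sum_{i=1}^m\Psi(v,\dots,v,\delta_x,v,\dots,v)(t),$$

with $\delta_x$ in the $i$th place. We choose $\overline v$ bounded and jointly measurable. As in [11], put $\overline\nu_n(t)=\sqrt n(P_n-P)\overline f(t,\cdot)$, and let $G$ be the centered Gaussian process with the covariance of $\overline f(\cdot,X)$. Convergence in law in $L_\infty$ means convergence in $\ell^\infty$.

A bandwidth is a number $h=1/N$, where $N$ is the $d$th power of an integer. It determines a partition of $Q$ into cubes $Q_1,\dots,Q_N$ of volume $h$. The operator $\Pi_h$ replaces a function by its averages on these cubes.

2.1. *Central limit theorems.* We consider three cases:

- (a) (D1) holds and $1\le p\le2$;
- (b) (D2) holds, $m=2$ and $1\le p\le4$;
- (c) (D2) holds, $m\ge3$ and $1\le p\le\infty$.

Put $\gamma=1/2$ in cases (a) and (c), and $\gamma=3$ in case (b). The first result assumes no smoothness.

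THEOREM 1. *In each of the cases* (a)–(c)*, for every $n\ge2$ and every bandwidth $h$, there is an estimator $\widetilde f_g$ such that, for all densities $f\le B$,*

$$\Pr\Big\{\|\widetilde f_g-\Pi_hf_g\|_p>C\,\frac{(\log(n/h))^\gamma}{\sqrt n}\Big\}\le n^{-2}.$$

*The constant $C$ depends only on $m$, $\kappa$ and $B$.*

Thus the error grows logarithmically in $1/h$, whereas that of (1.1) contains a term of order $(n^mh)^{-1/2}$. A crude pilot estimator removes the logarithm.

THEOREM 2. *Consider one of the cases* (a)–(c)*. Let $f_0:S\to[0,B]$ be an estimator computed from $o(n)$ of the observations. Let $a_n>0$ and the bandwidths $h_n\to0$ be known sequences such that*

$$\Pr\{\|f_0-f\|_{L_2(\mu)}>a_n\}\to0\qquad\text{and}\qquad a_n(\log(n/h_n))^\gamma\to0.$$

*If $p=\infty$, assume also, as in* [11]*, that $\{\overline f(t,\cdot):t\in Q\}$ is $P$-Donsker and that $t\mapsto\overline f(t,\cdot)\in L_2(P)$ is uniformly continuous. Then there is an estimator $\widehat f_g$ such that $\sqrt n(\widehat f_g-\Pi_{h_n}f_g)$ converges in law to $G$ in $L_p(Q)$.*

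The bandwidth may now be so small that the bias disappears for every order of smoothness at once.

COROLLARY 1. *Let $S=[0,1]^k$ with Lebesgue measure, and consider one of the cases* (a)–(c)*. There is a single sequence of estimators with the following property. Suppose that $f\le B$ and $f_g$, extended by zero, satisfy*

$$\|f(\cdot+z)-f\|_2=O(|z|^s),\qquad\|f_g(\cdot+z)-f_g\|_p=O(|z|^s)\tag{2.1}$$

*for some $s>0$. If $p=\infty$, suppose also that the additional assumption of Theorem 2 holds. Then $\sqrt n(\widehat f_g-f_g)$ converges in law to $G$ in $L_p$.*

2.2. *Minimax rates.* Let $S=[0,1]^k$ with $k\ge d$. Call $g$ *regular* if it is $C^\infty$ on $U^m$ for some open $U\supset S$, and its Jacobian in each of the $m$ arguments has rank $d$ everywhere. Let $\mathcal F_s$ be the set of densities on $\mathbf R^k$ that vanish outside $S$ and satisfy $\|f\|_{C^s}\le L$. Here $C^s$ is the Hölder space defined by means of the derivatives of order less than $s$, and $L$ is a fixed constant, large enough in terms of $s$ and $g$.

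COROLLARY 2. *Let $g$ be regular, and let $m\ge3$ or $p\le4$. For every $s>0$ and $f\in\mathcal F_s$, the estimator of Corollary 1, with $B=L$, satisfies $\sqrt n(\widehat f_g-f_g)\to_dG$ in $L_p$.*

It remains to consider $m=2$ and $p>4$. Define

$$\mathcal R_n=\inf_{\widehat f_g}\sup_{f\in\mathcal F_s}E\|\widehat f_g-f_g\|_p,\qquad s_p=d\Big(\frac14-\frac1p\Big)_+,\qquad\beta=\frac{4s+2d/p}{4s+d}.$$

THEOREM 3. *Let $m=2$, let $g$ be regular, and let $1\le p\le\infty$ and $s>0$.*

(i) *If $s>s_p$, then $\mathcal R_n\asymp n^{-1/2}$. An estimator attaining this rate satisfies $\sqrt n(\widehat f_g-f_g)\to_dG$ in $L_p$ for each $f\in\mathcal F_s$.*

(ii) *If $s\le s_p$, then $\mathcal R_n\le C(\log n)^4n^{-\beta}$. If moreover $k=d$, then $\mathcal R_n\ge cn^{-\beta}$.*

For $p>4$, we have $\beta<1/2$ exactly when $s<s_p$. We have not determined the power of the logarithm in (ii). In particular, at $s=s_p$ the rate is found only up to that factor.

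2.3. *Examples.*

EXAMPLE 1 (*Sums*). Let $g=x_1+\dots+x_m$ with $x_i\in[0,1]^d$. Suppose that $f$ is bounded and satisfies the first condition in (2.1), which allows discontinuities. By Cauchy–Schwarz, $f*f$ is Hölder continuous. Hence so is $f_g$ and, for $m\ge3$, so is $\overline f(t,x)=mf^{*(m-1)}(t-x)$. Corollary 1 applies in $L_4$ when $m=2$, and in the sup norm when $m\ge3$.

In contrast, for every choice of $K\in L_1\cap L_2$ and $h$, possibly depending on $n$,

$$\sup_{f\in\mathcal F_s}E\|U_n-f_g\|_2^2\ge cn^{-2m^2s/(2ms+d)}.\tag{2.2}$$

To see this, let $\phi$ and $\mathcal K$ be the Fourier transforms of $f$ and $K_h$. The transform of $U_n$ is $\mathcal K$ times an unbiased estimator of $\phi^m$. The last Hoeffding projection shows that this estimator has variance at least $n^{-m}(1-|\phi|^2)^m$.

Fix a smooth density $f_*$ supported in $S$. Take $f$ proportional to $f_*(1+c\lambda^{-s}\cos\langle\omega_0,\cdot\rangle)$, with $\omega_0$ uniform in the shell $\lambda\le|\omega|\le2\lambda$. For large $\lambda$ we have $|\phi|\le1/2$ on the shell, and $|\phi|\ge c'\lambda^{-s}$ on a ball of fixed radius about $\omega_0$. By Plancherel's theorem, the average risk is at least a constant times

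$$\int_{\lambda\le|\omega|\le2\lambda}\big(\lambda^{-2ms-d}|1-\mathcal K|^2+n^{-m}|\mathcal K|^2\big)\,d\omega.$$

The choice $\lambda^{2ms+d}=n^m$ gives (2.2).

Some regularity of $f$ is needed for sums. Let $d=1$ and $m=2$, and consider the densities $1+\cos(2\pi jx)$ on $[0,1]$, $M<j\le2M$. The uniform mixture of their $n$-fold products has $\chi^2$ divergence $((3/2)^n-1)/M$ from the uniform law. Their convolution squares differ from that of the uniform density by $\frac12(1-|t-1|)\cos(2\pi jt)+O(1/j)$ on $[0,2]$. Taking $M=2^n$, we see that no estimator is uniformly consistent in $L_1$ over all $f\le2$.

EXAMPLE 2 (*Interpoint distances*). Let $g(x,y)=|x-y|$ on $[0,1]^k$. Condition (D2) holds. For $t>0$, $f_g(t)$ is the integral of the density of $X_1-X_2$ over the sphere of radius $t$. So for bounded $f$ the first condition in (2.1) implies the second one for $p=4$, with a possibly smaller $s$. The central limit theorem in $L_4$ follows.

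EXAMPLE 3 (*A function for which no smoothness is needed*). Let $S=[1,2]$ and $g(x,y)=x(x+y)$. This function is analytic, and $g_x$, $g_y$, $g_{xy}$ and $\partial_x\partial_y\log(g_x/g_y)$ vanish nowhere on $S^2$. Under these conditions, Christ ([8], Theorem 4.1 and the last lemma of Section 3) proves that for some $\delta\in(0,1)$ and all $\lambda\ge1$,

$$\Big|\int_{[1,2]^3}e^{i\lambda\omega g(x,y)}f_1(x)f_2(y)f_3(\omega)\,dx\,dy\,d\omega\Big|\le C\lambda^{-1/2-\delta}\prod_i\|f_i\|_2.$$

By duality in $f_3$, the Fourier transform of $f_g$ has $L_2$ norm $O(\lambda^{-\delta})$ on $[\lambda,2\lambda]$. Hence $\|f_g-\Pi_hf_g\|_2\le Ch^\delta$ uniformly in $f\le B$. Theorem 1 now shows that the density of $X_1(X_1+X_2)$ can be estimated in $L_2$ at the rate $\sqrt{\log n/n}$, uniformly over *all* densities $f\le B$. By Example 1, the density of $X_1+X_2$ cannot be estimated uniformly at any rate.

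**3. Proofs.** For operators, $\|\cdot\|$ is the operator norm and $\|\cdot\|_{HS}$ the Hilbert–Schmidt norm. We use Schur's test: a kernel whose absolute row and column integrals are at most $\kappa$ defines an operator of norm at most $\kappa$. Constants $C,c>0$ may change from line to line.

3.1. *A general proposition for the CLT.* Fix $f_0:S\to[0,B]$. For $\varphi\in L_2(\mu)$, define

$$R(\varphi)=\sum_{I\subset\{1,\dots,m\},\ |I|\ge2}\Psi(v_1^I,\dots,v_m^I),$$

where $v_i^I=\varphi-f_0$ for $i\in I$ and $v_i^I=f_0$ otherwise. By multilinearity,

$$f_g=P\overline{f_0}-(m-1)\Psi(f_0,\dots,f_0)+R(f),\tag{3.1}$$

where $P$ acts on the second argument of $\overline{f_0}$. The first two terms are easy to estimate. The next proposition, proved in Sections 3.2 and 3.3, deals with the third.

PROPOSITION 1. *In each of the cases* (a)–(c)*, given $f_0$, $h$ and $0<a\le B$, there is an estimator $\widetilde R$ such that, whenever $f\le B$ and $\|f-f_0\|_2\le a$,*

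$$\Pr\big\{\|\widetilde R-\Pi_hR(f)\|_p>Ca(\log(n/h))^\gamma/\sqrt n\big\}\le n^{-2},\qquad C=C(m,\kappa,B).$$

Theorem 1 is the case $f_0=0$, $a=B$.

We record one bound for later use. Freeze the $i$th argument of $g$ at $x$. Let $A_{x,i}$ send $w\in L_2(\mu^{m-1})$ to the function equal to $N\int1_{Q_l}(g)\,w\,d\mu^{m-1}$ on $Q_l$. Cauchy–Schwarz and (D1) give

$$\|A_{x,i}w\|_2^2\le\frac1N\sum_lN^2\,\frac\kappa N\int1_{Q_l}(g)\,w^2\,d\mu^{m-1}=\kappa\|w\|_2^2.\tag{3.2}$$

PROOF OF THEOREM 2. Condition on the pilot, and suppose that $\|f_0-f\|_2\le a_n$. There remain $n(1-o(1))$ observations, whose number we again denote by $n$. Put $h=h_n$ and

$$\widehat f_g=\Pi_h\big[P_n\overline{f_0}-(m-1)\Psi(f_0,\dots,f_0)\big]+\widetilde R.$$

By (3.1) and Proposition 1,

$$\sqrt n(\widehat f_g-\Pi_hf_g)=\overline\nu_n+\sqrt n(P_n-P)\Delta+o_P(1),\qquad\Delta=\Pi_h\overline{f_0}-\overline f.$$

Let $p<\infty$. We may assume $p\ge2$. Since $\overline f$ is bounded and $L_p(Q)$ has type 2, $\overline\nu_n\to_dG$. Since $\Delta$ is uniformly bounded, the Marcinkiewicz–Zygmund inequality gives

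$$E\|\sqrt n(P_n-P)\Delta\|_p^p\le CE\|\Delta(\cdot,X)\|_2^2\le Ca_n^2+CE\|(\Pi_h\overline f-\overline f)(\cdot,X)\|_2^2.$$

The last step uses (3.2). The right side tends to zero by dominated convergence.

Let $p=\infty$, so that we are in case (c). Expand $\overline{f_0}-\overline f$ as a telescoping sum. Each term has one argument $\delta_x$, one argument $f_0-f$, and at least one further argument, which is bounded. Integrating in this further argument first and using (D2), we get $|\Pi_h(\overline{f_0}-\overline f)|\le Ca_n$. Hoeffding's maximal inequality over the $N$ cubes yields

$$E\|\sqrt n(P_n-P)\Pi_h(\overline{f_0}-\overline f)\|_\infty\le Ca_n\sqrt{\log(2N)}\to0.$$

The rest of $\sqrt n(P_n-P)\Delta$ is $\Pi_h\overline\nu_n-\overline\nu_n$. It tends to zero by asymptotic equicontinuity, as in [11], Proposition 1. □

PROOF OF COROLLARIES 1 AND 2. Let $f_0$ be the histogram of $\lceil\sqrt n\rceil$ observations on $\lceil n^{1/(4k)}\rceil^k$ equal cubes, truncated at $B$. By (2.1), $E\|f_0-f\|_2^2=O(n^{-c})$ for some $c>0$. Take $a_n=(\log n)^{-7}$ and $h_n=\lceil\exp((\log n)^2)\rceil^{-d}$. Theorem 2 applies, and $\|\Pi_{h_n}f_g-f_g\|_p=O(h_n^{s/d})=o(n^{-1/2})$. This proves Corollary 1.

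If $g$ is regular, (D2) follows from the implicit function theorem and a finite partition of unity. The same local changes of variables apply to the image of $f\in\mathcal F_s$ under $g$, with all arguments but one frozen. They show that its density is Hölder of order $\min(s,1)$, uniformly in the frozen arguments. Integrating, we find that $f_g$ and $\overline f(\cdot,x)$ are Hölder, uniformly in $x$. Thus (2.1) holds. The class $\{\overline f(t,\cdot)\}$ has polynomial covering numbers in the sup norm, so it is Donsker. Corollary 2 follows. □

3.2. *Sums of independent operators.* The following consequence of the type 2 property of the Schatten classes is well known.

LEMMA 1. *Let $Y_1,\dots,Y_n$ be i.i.d. random operators between separable Hilbert spaces, with $\|Y_i\|\le1$ and $\|Y_i\|_{HS}\le M$, where $M\ge e$. Then*

$$E\Big\|\frac1n\sum_iY_i-EY_1\Big\|\le8\sqrt{\frac{\log M}n}.$$

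PROOF. For $r\ge2$, the Schatten norm satisfies

$$\tfrac12\big(\|A+A'\|_r^2+\|A-A'\|_r^2\big)\le\|A\|_r^2+(r-1)\|A'\|_r^2$$

(Ball, Carlen and Lieb [4]). Iteration gives $E_\varepsilon\|\sum\varepsilon_iY_i\|_r^2\le r\sum\|Y_i\|_r^2$ for independent random signs $\varepsilon_i$. With $r=2\log M$ we have $\|Y_i\|_r\le M^{2/r}=e$. Now symmetrize, and use $\|\cdot\|\le\|\cdot\|_r$. □

PROOF OF PROPOSITION 1 IN CASES (a) AND (c). It suffices to take $p=2$ in case (a) and $p=\infty$ in case (c). We attach an operator $A_x$ to each $x\in S$.

In case (a), let $A_x=\bigoplus_iA_{x,i}$. Each summand has rank at most $N$ and, by (3.2), norm at most $\sqrt\kappa$.

In case (c), freeze the $i$th argument at $x$ and view $N1_{Q_l}(g)$ as a kernel on $S\times S^{m-2}$. By (D2) and Schur's test, it defines an operator $A_{x,i,l}$ of norm at most $\kappa$. Also $\|A_{x,i,l}\|_{HS}^2\le\kappa N$. Let $A_x=\bigoplus_{i,l}A_{x,i,l}$.

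In both cases $\|A_x\|\le\kappa$ and $\|A_x\|_{HS}\le\kappa\sqrt m\,N$, since $\kappa\ge1$. For a signed measure $\sigma$ on $S$, put $|||\sigma|||=\|\int A_x\,d\sigma(x)\|$. By construction, for each $i$,

$$\|\Pi_h\Psi(v_1,\dots,v_m)\|_p\le|||v_i\mu|||\prod_{j\ne i}\|v_j\|_2.\tag{3.3}$$

Lemma 1 and the bounded differences inequality show that, with probability at least $1-n^{-2}$,

$$|||P_n-P|||\le\tau:=C\sqrt{\log(n/h)/n}.$$

Let $\varphi$ be the first element of a fixed dense sequence in $L_2(\mu)$ that satisfies

$$\|\varphi-f_0\|_2<2a\qquad\text{and}\qquad|||P_n-\varphi\mu|||<2\tau.$$

If there is none, let $\varphi=f_0$. Set $\widetilde R=\Pi_hR(\varphi)$.

On the above event $f$ satisfies both strict inequalities. So $\varphi$ satisfies them too, and $|||(\varphi-f)\mu|||\le3\tau$. Expand $R(\varphi)-R(f)$ by telescoping within each set $I$. Every term has one argument $\varphi-f$. Because $|I|\ge2$, it also has an argument equal to $\varphi-f_0$ or $f-f_0$. The remaining arguments have $L_2$ norm at most $2B$. By (3.3), each term contributes at most $C\tau a$. □

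3.3. *Simultaneous estimation of bilinear forms.* We first need an estimator of a single form that is reliable at very high confidence levels. The auxiliary lemma below serves this purpose. Its first step is the argument of Lugosi and Mendelson [13]. For median-of-means $U$-statistics, see also Joly and Lugosi [12].

LEMMA 2. *Let $\xi_1,\dots,\xi_n$ and $\eta_1,\dots,\eta_n$ be independent i.i.d. samples in a Euclidean space. Suppose that their means $u,v$ have norms at most $a$ and that their covariance operators have norms at most $B$. Let $D$ be a linear operator, and let $1\le q\le n/2048$ be an integer. There is a statistic $\widehat\theta$ such that, with probability at least $1-e^{-q}$,*

$$|\widehat\theta-\langle Du,v\rangle|\le C(B)\Big(\frac{\sqrt q\,\|D\|_{HS}}n+\frac{q\|D\|}n+a\|D\|\sqrt{\frac qn}\Big).\tag{3.4}$$

PROOF. Assume $D\ne0$ and put $b=128q$. Let $Z_1,\dots,Z_b$ be the means of the $D\xi_i$ over $b$ disjoint blocks of size $\lfloor n/b\rfloor$. Set

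$$\sigma=\|D\|\sqrt{2Bb/n},\qquad\rho=8\sigma+64\|D\|_{HS}\sqrt{2B/n}.$$

Then $\operatorname{Var}\langle Z_j,w\rangle\le\sigma^2$ for every unit vector $w$.

Let $\chi$ equal $0$ on $(-\infty,\rho/2]$, equal $1$ on $[\rho,\infty)$, and be linear in between. Chebyshev's inequality, symmetrization and the contraction principle give

$$E\sup_{\|w\|=1}\sum_j\chi(\langle Z_j-Du,w\rangle)\le\frac{4b\sigma^2}{\rho^2}+\frac4\rho E\Big\|\sum_j\varepsilon_j(Z_j-Du)\Big\|\le\frac b8.$$

By bounded differences, the supremum is at most $b/4$ outside an event of probability $e^{-b/32}$.

For $I\subset\{1,\dots,b\}$ with $|I|\ge b/2$, let $z_I$ be the point of least norm in the convex hull of $\{Z_j:j\in I\}$. When the supremum is at most $b/4$, this hull is within distance $\rho$ of $Du$. Otherwise a separating unit vector would make the sum at least $b/2$. Hence

$$\|z_I\|\le a\|D\|+\rho\qquad\text{for all such }I.$$

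Next let $I_*=\{j:|\langle Z_j-Du,v\rangle|\le4\sigma a\}$. By the inequalities of Chebyshev and Hoeffding, $|I_*|\ge3b/4$ outside an event of probability $e^{-b/32}$.

Finally, condition on the $\xi_i$. Let $e_I$ be the median of the means of the $\langle z_I,\eta_i\rangle$ over $16b$ disjoint blocks of size $\lfloor n/(16b)\rfloor$. The same two inequalities give

$$|e_I-\langle z_I,v\rangle|\le2\|z_I\|\sqrt{32Bb/n}$$

outside an event of probability $e^{-2b}$. There are at most $2^b$ sets $I$, so this holds for all of them outside an event of probability $e^{-b}$.

The three exceptional events have total probability at most $3e^{-4q}\le e^{-q}$. Outside them, $e_I$ satisfies the bound (3.4) for every $I\subset I_*$ with $|I|\ge b/2$. Define

$$\widehat\theta=\max_{|I'|\ge3b/4}\ \min_{I\subset I',\,|I|\ge b/2}e_I.$$

Taking $I'=I_*$ bounds $\widehat\theta$ from below. Taking $I=I'\cap I_*$ for each $I'$ bounds it from above. □

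In the next two results $\mu$ may be $\sigma$-finite, with $L_2(\mu)$ separable. We are given $f_0\in L_2(\mu)$ and operators $T,T'$ on $L_2(\mu)$ of norm at most $\kappa$. We assume that $f\le B$ and that

$$u=T(f-f_0)\quad\text{and}\quad v=T'(f-f_0)\quad\text{satisfy}\quad\|u\|_2,\|v\|_2\le a\le\kappa,$$

where $a>0$ is known. Put $\ell=\log(3nN)$. Constants depend only on $B$ and $\kappa$.

PROPOSITION 2. *Let $A_1,\dots,A_N$ be operators on $L_2(\mu)$ with $\|A_l\|\le1$ and $\|A_l\|_{HS}\le N$, and let $\mathcal A$ be their absolutely convex hull. There are estimators $\widetilde u,\widetilde v$ of norm at most $a$ such that, with probability at least $1-n^{-2}$,*

$$|\langle A\widetilde u,\widetilde v\rangle-\langle Au,v\rangle|\le C\ell^2\frac a{\sqrt n}\,(1+\|A\|_{HS})^{1/2}\qquad\text{for all }A\in\mathcal A.\tag{3.5}$$

PROOF. *Step 1: reduction to finite dimension.* The $A_l$ are compact. So there is an orthogonal projection $\pi$ onto a finite-dimensional space $F$ with $\|A_l-\pi A_l\pi\|\le1/n$ for all $l$. Replace $A,u,v$ by $\pi A\pi,\pi u,\pi v$. This changes each form by at most $a^2/n$ and increases no norm. We will choose $\widetilde u,\widetilde v\in F$.

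For an orthonormal basis $(w_\alpha)$ of $F$, put

$$\xi(X)=\sum_\alpha\big[(T^*w_\alpha)(X)-\langle f_0,T^*w_\alpha\rangle\big]w_\alpha.$$

This vector has mean $u$, and its covariance has norm at most $B\kappa^2$. Define $\eta(X)$ in the same way from $T'$. We evaluate $\xi$ on one half of the sample and $\eta$ on the other, so that Lemma 2 applies.

*Step 2: nets.* Each $A\in\mathcal A$ is the mean of a random operator with values in $\{0,\pm A_1,\dots,\pm A_N\}$. By Lemma 1, $A$ is within $2^{-i-1}$ of an average of $\lceil256\cdot4^i\log(3N)\rceil$ elements of this set. There are at most $\exp(C\ell^24^i)$ such averages.

For $H=1,2,4,\dots$ with $H\le2N$, let $\mathcal A_H=\{A\in\mathcal A:\|A\|_{HS}\le H\}$. It follows that $\mathcal A_H$ has a $2^{-i}$-net $\mathcal N_{H,i}$ for the operator norm, with at most $\exp(C\ell^24^i)$ elements. We choose this net *inside* $\mathcal A_H$, and take $\mathcal N_{H,0}=\{0\}$.

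For $i\ge1$, an $(H,i)$-link is an operator $D=A'-A''$ with $A'\in\mathcal N_{H,i}$, $A''\in\mathcal N_{H,i-1}$ and $\|D\|\le3\cdot2^{-i}$. Every such link has $\|D\|_{HS}\le2H$.

*Step 3: the estimator.* Put $q_i=\lceil C_1\ell^24^i\rceil$, and use only those $i$ for which $q_i\le n/10^4$. Apply Lemma 2 to each $(H,i)$-link $D$ with $q=q_i$, obtaining $\widehat\theta_{H,i}(D)$. If $C_1$ is large enough, a union bound shows that with probability at least $1-n^{-2}$ all the links satisfy

$$|\widehat\theta_{H,i}(D)-\langle Du,v\rangle|\le\epsilon_{H,i}:=C\Big(\frac{\ell^2H2^i}n+\frac{\ell a}{\sqrt n}\Big).$$

Fix a dense sequence in $\{(u',v')\in F^2:\|u'\|,\|v'\|\le a\}$. Let $(\widetilde u,\widetilde v)$ be its first element satisfying

$$|\widehat\theta_{H,i}(D)-\langle D\widetilde u,\widetilde v\rangle|\le2\epsilon_{H,i}$$

for all these links. If there is none, take $(0,0)$. On the above event such an element exists, and $|\langle D\widetilde u,\widetilde v\rangle-\langle Du,v\rangle|\le3\epsilon_{H,i}$ for every link.

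*Step 4: chaining.* Given $A\in\mathcal A$, let $H$ be the least power of two that is at least $\max(1,\|A\|_{HS})$. Let $i_*$ be the largest integer $i\ge1$ with

$$2^i\le c_0\,\frac{a\sqrt n}{\ell\sqrt H},$$

and let $i_*=0$ if there is none. If $c_0$ is small enough, then $q_i\le n/10^4$ for $1\le i\le i_*$. Also $i_*\le C\ell$ and $2^{-i_*}\le2\ell\sqrt H/(c_0a\sqrt n)$.

Write $A$ as a sum of one $(H,i)$-link for each $1\le i\le i_*$, plus an operator of norm at most $2^{-i_*}$. The left side of (3.5) is then at most

$$2a^22^{-i_*}+3\sum_{i=1}^{i_*}\epsilon_{H,i}\le C\frac{\ell a\sqrt H}{\sqrt n}+C\frac{\ell^2a}{\sqrt n}.\qquad\square$$

For $\theta\in\mathbf R^N$, write $|\theta|_p=(N^{-1}\sum_l|\theta_l|^p)^{1/p}$ and $|\theta|_\infty=\max_l|\theta_l|$.

COROLLARY 3. *Suppose that the operators $A_1,\dots,A_N$ satisfy*

$$\|A_l\|\le\kappa,\qquad\Big\|\sum_lc_lA_l\Big\|_{HS}^2\le\kappa^2N\sum_lc_l^2\quad\text{for all }c\in\mathbf R^N.\tag{3.6}$$

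*Put $\theta_l=\langle A_lu,v\rangle$. There is an estimator $\widetilde\theta$ with $|\widetilde\theta|_\infty\le\kappa a^2$ such that, with probability at least $1-n^{-2}$, for all $4\le p\le\infty$,*

$$|\widetilde\theta-\theta|_p\le C\ell^3\min\big(aN^{1/4-1/p}n^{-1/2},\ a^{2-4/p}n^{-2/p}\big).\tag{3.7}$$

PROOF. Apply Proposition 2 to the operators $A_l/\kappa$. Put $\widetilde\theta_l=\langle A_l\widetilde u,\widetilde v\rangle$ and $e=\widetilde\theta-\theta$. Let $I$ be the set of indices of the $i$ largest values $|e_l|$. The operator

$$A=(\kappa i)^{-1}\sum_{l\in I}\operatorname{sign}(e_l)A_l$$

belongs to $\mathcal A$, and $\|A\|_{HS}\le(N/i)^{1/2}$. By (3.5), the $i$th largest value $|e_l|$ is at most $C\ell^2an^{-1/2}(N/i)^{1/4}$. Consequently

$$|e|_4\le C\ell^{9/4}an^{-1/2},\qquad|e|_\infty\le C\min\big(\ell^2aN^{1/4}n^{-1/2},\ a^2\big).$$

Now use $|e|_p\le|e|_4^{4/p}|e|_\infty^{1-4/p}$. □

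PROOF OF PROPOSITION 1 IN CASE (b). Let $A_l$ have kernel $N1_{Q_l}(g(x,y))$. Condition (3.6) follows from Schur's test and the disjointness of the cubes. Let $T$ and $T'$ be the identity. Then $\theta_l$ is the value of $\Pi_hR(f)$ on $Q_l$. Apply Corollary 3 with $p=4$ and with $\max(\kappa,B)$ in place of $\kappa$. □

3.4. *The upper bounds in Theorem 3.* We apply Corollary 3 at each resolution level. The gain comes from the fact that level $j$ of $f_g$ involves $f$ only through functions of size $2^{-js}$.

Fix $\chi\in C_c^\infty(U)$ equal to $1$ on $S$, with support $S'$. By regularity and compactness, for all $x\in S'$ and all Borel sets $E$,

$$|\{y\in S':g(x,y)\in E\}|+|\{y\in S':g(y,x)\in E\}|\le C|E|.\tag{3.8}$$

Fix an integer $r>s$. Take a tensor product Daubechies basis $(\psi_{jl})$ of $L_2(\mathbf R^d)$, of class $C^{2r}$ and with at least $2r$ vanishing moments. Level $j=0$ consists of the scaling functions, and level $j\ge1$ of the wavelets at scale $2^{1-j}$.

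Put $e_{jl}=2^{jd/2}\psi_{jl}$. Then $|e_{jl}|\le C2^{jd}1_{Q_{jl}}$, where the $Q_{jl}$ are cubes of side at most $C2^{-j}$, with bounded overlap for each $j$. Only $O(2^{jd})$ of them meet $g(S'\times S')$. We keep these, and pad with zero functions to get $N_j\asymp2^{jd}$ indices. If $\theta_{jl}=\int Fe_{jl}$, the level $j$ component of $F$ is $2^{-jd}\sum_l\theta_{jl}e_{jl}$. Its $L_p$ norm is at most $C|\theta_j|_p$.

Let $W_j$ be convolution with $2^{jk}\vartheta(2^j\cdot)$, where $\vartheta\in C_c^\infty(\mathbf R^k)$ has integral one and vanishing moments of orders $1,\dots,r$. Define

$$\mathcal T_0=\{\mathrm{Id}\},\qquad\mathcal T_j=\{\mathrm{Id}-W_j\}\cup\{2^{-jr}\partial^\alpha W_j:|\alpha|\le r\}\quad(j\ge1).$$

For $T\in\mathcal T_j$ and $v$ supported in $S$, Young's inequality and Taylor's formula give

$$\|T\|\le C,\qquad\|Tv\|_2+\|Tv\|_\infty\le C2^{-js}\|v\|_{C^s}.\tag{3.9}$$

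LEMMA 3. *There are operators $A_{jl}^{T,T'}$, for $T,T'\in\mathcal T_j$, such that for all $v,w\in L_2$ supported in $S$,*

$$\int e_{jl}\,\Psi(v,w)=\sum_{T,T'}\langle A_{jl}^{T,T'}Tv,T'w\rangle.\tag{3.10}$$

*For fixed $j,T,T'$, they satisfy* (3.6) *with $N=N_j$ and a constant independent of $j$. Moreover, for $v\in C^s$ supported in $S$,*

$$\sup_{x\in S}\Big|\int e_{jl}(t)\,\overline v(t,x)\,dt\Big|\le C\min\big(2^{-js}\|v\|_{C^s},\ \|v\|_\infty\big).\tag{3.11}$$

PROOF. The left side of (3.10) equals

$$\iint e_{jl}(g(x,y))\,\chi(x)\chi(y)\,v(x)w(y)\,dx\,dy.$$

For $j=0$ this already has the required form. For $j\ge1$, the vanishing moments provide a coordinate $i$ such that

$$e_{jl}=2^{-jr}\partial_i^re'=2^{-2jr}\partial_i^{2r}e'',\qquad|e'|,|e''|\le C2^{jd}1_{Q_{jl}}.$$

By the rank condition there is a smooth vector field $\mathcal X$, differentiating only in $x$, such that $\mathcal X(F\circ g)=(\partial_iF)\circ g$ for all $F$. There is a similar field $\mathcal Y$ in $y$.

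Split $v=(\mathrm{Id}-W_j)v+W_jv$, and split $w$ likewise. In each term containing $W_jv$, integrate by parts $r$ times with $\mathcal X$. In each term containing $W_jw$, do the same with $\mathcal Y$. This gives (3.10), with kernels bounded in absolute value by

$$C2^{jd}\,1_{Q_{jl}}(g(x,y))\,1_{S'\times S'}(x,y).$$

Schur's test and (3.8) give the first part of (3.6). The bounded overlap of the cubes and (3.8) give the second part.

For the first bound in (3.11), freeze $x$, integrate by parts in the other variable, and use (3.8) and (3.9). The second bound follows directly from (3.8). □

We now construct the estimator. Compute the histogram used in the proof of Corollary 1. Let $f_0$ be a nearest point to it, in the sup norm, in a finite $n^{-1}$-net of $\mathcal F_s$. By Hoeffding's inequality there is $c>0$ such that $\|f_0-f\|_\infty\le n^{-c}$ with probability at least $1-n^{-2}$, for large $n$ and uniformly over $\mathcal F_s$. From now on we use only the remaining observations.

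Put $u=f-f_0$, so that $R(f)=\Psi(u,u)$. On the event just described, (3.9) gives

$$\|Tu\|_2\le a_j:=C\min(2^{-js},n^{-c}),\qquad T\in\mathcal T_j.$$

For $j\le J:=\lceil(\log_2n)/(2s)\rceil$, estimate each term of (3.10), with $v=w=u$, by Corollary 3 with $a=a_j$. Let $\widetilde R$ be the wavelet sum with the resulting coefficients, and put

$$\widehat f_g=P_n\overline{f_0}-\Psi(f_0,f_0)+\widetilde R.$$

By (3.1),

$$\widehat f_g-f_g=(P_n-P)\overline{f_0}+\widetilde R-R(f).$$

*The linear term.* For $v$ as in (3.11) and independent of the remaining observations, Hoeffding's maximal inequality at each level gives, conditionally on $v$,

$$E\|\sqrt n(P_n-P)\overline v\|_\infty\le C\sum_{j\ge0}\sqrt{j+1}\,\min\big(2^{-js}\|v\|_{C^s},\ \|v\|_\infty\big).$$

With $v=f_0$, this shows that the linear term has risk $O(n^{-1/2})$. With $v=f_0-f$, it shows that $\sqrt n$ times the linear term is $\overline\nu_n+o_P(1)$. Apply the same estimate to the tail of the wavelet series of $\overline f$, and the finite-dimensional CLT to its partial sums. This gives $\overline\nu_n\to_dG$ in the sup norm. All these functions are supported in one compact set, so the conclusions also hold in $L_p$.

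*The remainder.* For the same reason we may assume $p\ge4$. By (3.9) and (3.10), the coefficients of $R(f)$ at level $j$ are $O(2^{-2js})$. So are those of $\widetilde R$. Hence the levels $j>J$ contribute $O(1/n)$, and $\|\widetilde R-R(f)\|_\infty\le C$ always. The exceptional events have total probability $O(n^{-2}\log n)$, so they contribute $o(1/n)$ to the risk. Outside them, (3.7) bounds the contribution of level $j\le J$ by

$$C(\log n)^3\min\big(a_j2^{js_p}n^{-1/2},\ a_j^{2-4/p}n^{-2/p}\big).\tag{3.12}$$

If $s>s_p$, then $a_j2^{js_p}\le Cn^{-c(1-s_p/s)}$. The sum of (3.12) over $j\le J$ is therefore $o(n^{-1/2})$. This proves the upper bound and the CLT in (i).

If $s\le s_p$, use $a_j\le C2^{-js}$. Take the first term of the minimum when $2^j\le n^{2/(4s+d)}$, and the second term otherwise. The first is nondecreasing in $j$ and the second is decreasing. Both are of order $n^{-\beta}$ at the crossover. Summing over the $O(\log n)$ levels proves the upper bound in (ii). □

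3.5. *The lower bounds in Theorem 3.* Since $L$ is large, $\mathcal F_s$ contains two smooth densities $f_1,f_2$ that give different laws to $g(X_1,X_2)$. For instance, fix $f_1$ and let $f_2$ be concentrated near a point. Put $f_\tau=(1-\tau)f_1+\tau f_2$. The polynomial $\tau\mapsto\Psi(f_\tau,f_\tau)$ is not constant, so its derivative is nonzero at some $\tau\in(0,1)$. There $\chi^2(f_{\tau+\delta},f_\tau)=O(\delta^2)$. Le Cam's two point method with $\delta=cn^{-1/2}$ gives $\mathcal R_n\ge cn^{-1/2}$, which completes the proof of (i).

Now let $k=d$ and $s\le s_p\le d/4$. We use random sign perturbations as in [5, 6], paired along a level set of $g$.

*The geometry.* Let $f_*$ be a smooth density supported in $S$ and positive in its interior, with $\|f_*\|_{C^s}\le L/2$. Choose distinct interior points $x_0,y_0$, and put $t_0=g(x_0,y_0)$. By the implicit function theorem they have small disjoint neighborhoods $U_1,U_2$ with the following property. For $t$ near $t_0$, the set $\{g=t\}\cap(U_1\times U_2)$ is the graph of a map $\zeta_t$ on $U_1$, smooth in $(t,x)$. Also $\zeta=\zeta_{t_0}$ is a diffeomorphism onto its image.

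After moving $(x_0,y_0)$ along the graph of $\zeta$ and shrinking the neighborhoods, we may assume that one of the following holds:

- $g(\zeta(x),x)=t_0$ throughout $U_1$;
- $|g(y,x)-t_0|$ is bounded away from zero on $U_1\times U_2$.

*The priors.* Let $b\ne0$ be smooth, supported in $(0,1)^d$, with integral zero. Put $M=\lceil n^{2/(4s+d)}\rceil$ and $a=c_1M^{-s}$. Define

$$b_l(x)=b(Mx-l),\qquad b_l'=(b_l\circ\zeta^{-1})\,|\det D\zeta^{-1}|.$$

Here $l$ runs over the order $M^d$ lattice points for which $(l+[0,1]^d)/M$ lies in a fixed closed ball about $x_0$ inside $U_1$. These functions have disjoint supports and integral zero. For each choice of the sign $\pm$, consider the prior

$$f=f_*+a\sum_l\varepsilon_lw_l,\qquad w_l=b_l\pm b_l',$$

with independent random signs $\varepsilon_l$. If $c_1$ is small, all these functions belong to $\mathcal F_s$.

For either prior, the $\chi^2$ divergence of the law of the sample from $f_*^{\otimes n}$ satisfies

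$$1+\chi^2=E\Big(1+a^2\sum_l\varepsilon_l\varepsilon_l'\int\frac{w_l^2}{f_*}\Big)^n\le\exp(Cn^2a^4M^{-d})\le\exp(Cc_1^4),$$

where $(\varepsilon_l')$ is an independent copy of $(\varepsilon_l)$. So for small $c_1$ the two laws of the sample are within $1/10$ in total variation.

*The separation.* Let $\phi$ be the uniform density on the ball of radius $\delta/M$ about $t_0$. Put

$$\Lambda(v,w)=\iint\phi(g(x,y))\,v(x)w(y)\,dx\,dy,\qquad\Theta=\Lambda(f,f)=\int\phi f_g.$$

A change of variables gives

$$\Lambda(b_l,b_l')=\int\phi(t)\int\frac{b_l(x)\,b_l'(\zeta_t(x))}{|\det\partial_yg(x,\zeta_t(x))|}\,dx\,dt.$$

The function $b_l'$ is $CM$-Lipschitz, and $|\zeta_t-\zeta|\le C\delta/M$ on the support of $\phi$. So replacing $b_l'(\zeta_t(x))$ by $b_l'(\zeta(x))$ changes the integral by at most $C\delta M^{-d}$. After this replacement the inner integrand is at least $cb_l^2$. For a small fixed $\delta$, therefore, $\Lambda(b_l,b_l')\ge cM^{-d}$.

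Under the first alternative above, the same argument applied to $(x,y)\mapsto g(y,x)$ gives $\Lambda(b_l',b_l)\ge0$. Under the second, $\Lambda(b_l',b_l)=0$ for large $n$. Hence the two prior means of $\Theta$ differ by

$$2a^2\sum_l\big[\Lambda(b_l,b_l')+\Lambda(b_l',b_l)\big]\ge ca^2.$$

By (3.8), each of $|\Lambda(w_l,f_*)|$, $|\Lambda(f_*,w_l)|$ and $\sum_{l'}|\Lambda(w_l,w_{l'})|$ is at most $CM^{-d}$. Under either prior, then,

$$\operatorname{Var}\Theta\le C(a^2+a^4)M^{-d}=o(a^4),$$

because $a^2M^d\to\infty$.

The two priors thus concentrate $\Theta$ at points $ca^2$ apart, while the laws of the sample are within $1/10$. It follows that every estimator of $\Theta$ has maximal risk at least $ca^2$ over $\mathcal F_s$, for large $n$. By Hölder's inequality,

$$\Big|\int\phi\,(\widehat f_g-f_g)\Big|\le CM^{d/p}\,\|\widehat f_g-f_g\|_p.$$

We conclude that $\mathcal R_n\ge ca^2M^{-d/p}\ge c'n^{-\beta}$. □

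## REFERENCES

[1] AARONSON, S. (2018). Shadow tomography of quantum states. In *Proc. 50th ACM Symposium on Theory of Computing* 325–338.

[2] ALON, N. and ROICHMAN, Y. (1994). Random Cayley graphs and expanders. *Random Structures Algorithms* **5** 271–284.

[3] BALAKRISHNAN, S., KENNEDY, E. H. and WASSERMAN, L. (2023). The fundamental limits of structure-agnostic functional estimation. arXiv:2305.04116.

[4] BALL, K., CARLEN, E. A. and LIEB, E. H. (1994). Sharp uniform convexity and smoothness inequalities for trace norms. *Invent. Math.* **115** 463–482.

[5] BICKEL, P. J. and RITOV, Y. (1988). Estimating integrated squared density derivatives: sharp best order of convergence estimates. *Sankhyā Ser. A* **50** 381–393.

[6] BIRGÉ, L. and MASSART, P. (1995). Estimation of integral functionals of a density. *Ann. Statist.* **23** 11–29.

[7] CHESNEAU, C., COMTE, F. and NAVARRO, F. (2013). Fast nonparametric estimation for convolutions of densities. *Canad. J. Statist.* **41** 617–636.

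[8] CHRIST, M. (2022). On trilinear oscillatory integral inequalities and related topics. arXiv:2007.12753.

[9] CROOT, E. and SISASK, O. (2010). A probabilistic technique for finding almost-periods of convolutions. *Geom. Funct. Anal.* **20** 1367–1396.

[10] FREES, E. W. (1994). Estimating densities of functions of observations. *J. Amer. Statist. Assoc.* **89** 517–525.

[11] GINÉ, E. and MASON, D. M. (2007). On local $U$-statistic processes and the estimation of densities of functions of several sample variables. *Ann. Statist.* **35** 1105–1145.

[12] JOLY, E. and LUGOSI, G. (2016). Robust estimation of $U$-statistics. *Stochastic Process. Appl.* **126** 3760–3773.

[13] LUGOSI, G. and MENDELSON, S. (2019). Sub-Gaussian estimators of the mean of a random vector. *Ann. Statist.* **47** 783–794.

[14] NICKL, R. (2009). On convergence and convolutions of random signed measures. *J. Theoret. Probab.* **22** 38–56.

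[15] PISIER, G. (1981). Remarques sur un résultat non publié de B. Maurey. *Séminaire d'Analyse Fonctionnelle 1980–1981*, Exp. 5. École Polytechnique, Palaiseau.

[16] SCHICK, A. and WEFELMEYER, W. (2004). Root $n$ consistent density estimators for sums of independent random variables. *J. Nonparametr. Statist.* **16** 925–935.
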